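\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\UN}{\mathscr U_N}
\newcommand{\ind}{\mathbf 1}

\title[A short proof of the SHE limit of RWRE]{A short proof of the multiplicative SHE limit of random walks in space-time random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Drillick and Parekh proved that the quenched density of a one-dimensional random walk in an iid space-time environment, observed at distance of order $N^{3/4}$ at times of order $N$, converges to the multiplicative stochastic heat equation (SHE). We give a short proof of their theorem. It rests on one computation, the one-step drift of a quadratic form of the density. This discrete Tanaka formula yields the noise coefficient, the moment bounds and the martingale problem. No change of measure, local time limit theorem or $k$-point motion with $k>2$ is needed. As a byproduct, the convergence holds in a finer topology, and the weights need only be uncorrelated in space.
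\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kardar--Parisi--Zhang equation \cite{KPZ}, $\partial_t\mathcal H=\frac12\partial_x^2\mathcal H+\frac12(\partial_x\mathcal H)^2+\gamma\xi$, models an interface driven by a space-time white noise $\xi$. It is given a meaning by putting $\mathcal H=\log\U$, where $\U$ solves the multiplicative stochastic heat equation
\begin{equation}\label{she}\tag{SHE}
\partial_t\U=\tfrac12\partial_x^2\U+\gamma\,\U\xi,\qquad \U_0=\delta_0 .
\end{equation}
We use the following classical facts about \eqref{she} \cite{BC95,CD14,CD15}. Let $g_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. There is a field $\U$, adapted to $\xi$ and almost surely continuous on $(0,\infty)\times\R$, such that
\begin{equation}\label{mild}
\U_t(x)=g_t(x)+\gamma\int_0^t\!\!\int_\R g_{t-s}(x-y)\,\U_s(y)\,\xi(ds,dy),\qquad \E[\U_t(x)^2]\le C_T\,g_t(x)^2\quad(t\le T).
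\end{equation}
Its law depends only on $\gamma$. This field is the It\^o solution of \eqref{she}.

This paper concerns the appearance of \eqref{she} in a random walk in a random environment. Let $\omega_{n,y}$, for $n\in\mathbb Z_{\ge0}$ and $y\in\mathbb Z$, be random variables in $[0,1]$. Given $\omega$, a walker starts at the origin. From site $y$ at time $n$ it steps right with probability $\omega_{n,y}$, and left otherwise. Let $\mathsf P^\omega(n,y)$ be the probability that it is at $y$ at time $n$. Following \cite{DDP}, define the \textbf{quenched density field} by
\begin{equation}\label{field}
\UN(n/N):=\sum_{y\in\mathbb Z}\frac{e^{N^{-1/4}y}}{\cosh(N^{-1/4})^{n}}\;\mathsf P^\omega(n,y)\;\delta_{N^{-1/2}y-N^{-3/4}n},
\end{equation}
with linear interpolation between consecutive times $n/N$. Substituting $n=Nt$ and $y=N^{3/4}t+N^{1/2}x$ gives the formula used in \cite{DDP}.

Let $\F_n:=\sigma(\omega_{j,y}:j<n,\ y\in\mathbb Z)$. We assume that for some $\sigma^2\in[0,\frac14)$ and all $n,y,y'$,
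\begin{equation}\label{A}
\E[\omega_{n,y}\mid\F_n]=\tfrac12,\qquad \operatorname{Cov}(\omega_{n,y},\omega_{n,y'}\mid\F_n)=\sigma^2\ind_{\{y=y'\}}.
\end{equation}
In particular, the weights may be iid with mean $\frac12$ and variance $\sigma^2$.

Let $\M$ be the space of finite nonnegative measures on $\R$, with the weak topology. For $\alpha<0$ and $\tau\ge0$, the weighted H\"older space $C^{\alpha,\tau}(\R)$ is the closure of $C_c^\infty(\R)$ under the norm
\begin{equation}\label{norm}
\|f\|_{C^{\alpha,\tau}}:=\sup_{x\in\R}\ \sup_{0<\varrho\le1}\ \sup_\phi\ \frac{\big|\big(f,\ \varrho^{-1}\phi(\varrho^{-1}(x-\cdot))\big)\big|}{(1+x^2)^\tau\varrho^\alpha},
\end{equation}
where $\phi$ ranges over smooth functions supported in $[-1,1]$ with $C^{\lceil-\alpha\rceil}$ norm at most $1$. It is a Banach space, continuously embedded in $\mathcal S'(\R)$.

\begin{thm}\label{main}
Assume \eqref{A} and fix $T>0$. Let $\U$ be the It\^o solution of \eqref{she} with
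\[
\gamma^2=\frac{8\sigma^2}{1-4\sigma^2}.
\]
Then $\{\UN\}_{N\ge1}$ is tight and converges in law to $(\U_t(x)\,dx)_{t\in[0,T]}$ in $C([0,T],\M)$. The same holds in $C([0,T],C^{\alpha,\tau}(\R))$ for all $\alpha<-1$ and $\tau\ge0$. In particular, every limit point lies in $C((0,T],C(\R))$.
\end{thm}

For iid weights, $\alpha<-3$ and $\tau>1$, this is the main result of Das, Drillick and Parekh \cite[Theorem 1.1]{DDP}. Our purpose is to give a simpler proof of it. We do not revisit their other results, on the tail field, the extremal particles and the joint limit with the environment.

\begin{rk}
The extra generality costs nothing in the proof.
\begin{enumerate}
\item The threshold $\alpha=-1$ is sharp, since $\delta_0$ has infinite norm when $\alpha>-1$.
\item Condition \eqref{A} allows strong spatial dependence. For example, let $0<\sigma^2\le\frac18$ and $\omega_{n,y}=\frac12+\sqrt2\,\sigma\cos(\Theta_n+y\Theta_n')$, where all the angles $\Theta_n,\Theta_n'$ are independent and uniform on $[0,2\pi]$. Two random numbers determine each row, and four-point correlations do not decay with distance.
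\end{enumerate}
\end{rk}

We now review earlier work. The limit was predicted in the physics literature \cite{LDT,BLD}. It was proved for sticky Brownian motion in \cite{DDPs}, for the present model in \cite{DDP}, and for a large class of kernels with decaying correlations in \cite{Par1}. These papers verify a martingale problem. In \cite{DDP}, moments of the quadratic variation are expressed through the annealed $k$-point motions. They are then computed by Girsanov transforms and limit theorems for intersection times, and Schauder estimates give the regularity of limit points.

The shortest route previously known to us is that of Parekh \cite{Par2}, who treats a continuum analogue of the model. He proves convergence of moments and then applies a characterization of the SHE flow by finitely many moments, inspired by work of Tsai \cite{Tsai}. This gives finite-dimensional convergence. It still requires the asymptotics of $k$-point motions with $k>2$, and tightness in path space has to be proved separately; see \cite{DPS} for a recent application. The proof below needs neither the limiting moments nor that characterization.

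\subsection{Main ideas of the proof}

Write $\mu_n=\UN(n/N)$. Pairing $\mu_n$ with a test function $f$ produces a martingale whose conditional variance per step is approximately $4\sigma^2q_n(f^2)$, where
\begin{equation}\label{q}
q_n(\phi):=N^{-1/2}\sum_x\phi(x)\,\mu_n\{x\}^2 .
\end{equation}
The difficulty is that this sum of squared atoms is not determined by the weak limit of $\mu_n$. We compare it with the weakly continuous functional
\begin{equation}\label{K}
K_\lambda(\mu,\phi):=\iint\phi\Big(\frac{x+x'}2\Big)\,\frac\lambda2e^{-\lambda|x-x'|}\,\mu(dx)\,\mu(dx').
\end{equation}
The function $G(z)=e^{-\lambda|z|}/(2\lambda)$ satisfies $G''=\lambda^2G-\delta_0$. Accordingly, the one-step drift of $\lambda^{-2}K_\lambda(\mu_n,\phi)$ is, up to small errors,
\[
\frac1NK_\lambda(\mu_n,\phi)-\frac{1-4\sigma^2}2\,q_n(\phi).
\]
But $\lambda^{-2}K_\lambda$ is at most a multiple of $\mu_n(\R)^2/\lambda$. For large $\lambda$ the two terms must therefore nearly cancel when summed over time, and this gives the value of $\gamma$. With $\phi=1$, the same identity bounds the quadratic variation of the total mass by the total mass itself. All the moment bounds follow from this. Finally, $K_\lambda(\mu,1)$ increases to the squared $L^2$ norm of $\mu$ as $\lambda\to\infty$, so limit points have a density without any separate regularity estimate.

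Several ingredients are borrowed. The martingale problem approach goes back to \cite{KS88,BG97}, and the martingale of Lemma \ref{mart} is that of \cite[Section 4]{DDP}. In \cite[Section 2]{DDP} the factor $1-4\sigma^2$ already comes from a Tanaka formula, applied there to the distance between two annealed walkers. Tanaka formulas for measure-valued processes appear in \cite{BEP}, and Green function quadratic forms are used to control the overlap of directed polymers in \cite{CH06,JL}. Our contribution is to apply such a formula to the quenched field itself, with a kernel that is uniformly small, and to observe that it suffices for the whole theorem.

\subsection*{Organization}
Section \ref{s2} proves the Tanaka formula, and Section \ref{s3} derives the moment bounds from it. Section \ref{s4} proves tightness and identifies the limit.

\subsection*{Notations and conventions}
We write $\mu(f)=\int f\,d\mu$ and $\widehat\mu(k)=\int e^{ikx}\mu(dx)$. The space $C_b^\infty$ consists of smooth functions on $\R$ that are bounded together with all their derivatives. The norm in $L^p(\mathbb P)$ is $\|\cdot\|_p$. Constants $C$, and those implicit in $O(\cdot)$, are deterministic. They may depend on $\sigma,T,p$ and the test function, but never on $N$, $\lambda$, time or position.

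\section{A Tanaka formula for the density field}\label{s2}

\subsection{The one-step evolution}
Put
\[
h:=N^{-1/2},\qquad \theta:=\tanh(h^{1/2})=h^{1/2}+O(h^{3/2}),\qquad v:=4\sigma^2<1 .
\]
Let $\mu_n:=\UN(n/N)$, $m_n:=\mu_n(\R)$ and $q_n:=q_n(1)$. The measure $\mu_n$ is $\F_n$-measurable. It is carried by the points $x=hy-h^{3/2}n$ with $|y|\le n$ and $y\equiv n\pmod 2$. Sums over $x$ run over these points, and any two of them differ by a multiple of $2h$. For such $x$ set $\eta_n(x):=2\omega_{n,y}-1\in[-1,1]$. By \eqref{A},
\begin{equation}\label{eta}
\E[\eta_n(x)\mid\F_n]=0,\qquad \E[\eta_n(x)\eta_n(x')\mid\F_n]=v\ind_{\{x=x'\}}.
\end{equation}

Since $e^{\pm h^{1/2}}/\cosh(h^{1/2})=1\pm\theta$, in one step the atom at $x$ sends $\frac{1\pm\theta}2(1\pm\eta_n(x))$ times its mass to $x\pm h-h^{3/2}$. To write this compactly, let $S$ be an auxiliary sign equal to $\pm1$ with probability $\frac{1\pm\theta}2$. Let $X:=hS-h^{3/2}$, and let $\mE$ denote the average over such signs only. Then for every function $f$,
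\begin{equation}\label{step}
\mu_{n+1}(f)=\sum_x\mu_n\{x\}\,\mE\big[(1+S\eta_n(x))f(x+X)\big].
\end{equation}
In particular $m_n$ is a nonnegative martingale with $m_0=1$ and $m_n\le2^n$. We also have
\begin{equation}\label{X}
|X|\le2h,\qquad \mE X=O(h^{5/2}),\qquad \mE X^2=h^2+O(h^3).
\end{equation}
Define $Pf(x):=\mE f(x+X)$ and
\[
M_n(f):=\mu_n(f)-f(0)-\sum_{j<n}\mu_j(Pf-f),\qquad \Delta M_n(f):=M_{n+1}(f)-M_n(f).
\]
Note that $M_n(1)=m_n-1$.

\begin{lem}\label{mart}
For $f\in C_b^\infty$, the process $M_n(f)$ is a martingale, and
\begin{gather}
Pf-f=\frac1{2N}f''+O(N^{-5/4}),\label{gen}\\
|\Delta M_n(f)|\le Ch^{1/2}m_n,\qquad \E[\Delta M_n(f)^2\mid\F_n]=v\,q_n(f^2)+O(h^{1/2}q_n).\label{var}
\end{gather}
\end{lem}

\begin{proof}
Taylor's formula and \eqref{X} give \eqref{gen}. By \eqref{step},
\[
\Delta M_n(f)=\sum_x\mu_n\{x\}\,\eta_n(x)\,\mE[Sf(x+X)],
\]
and $\mE[Sf(x+X)]=h^{1/2}f(x)+O(h)$. The other claims now follow from \eqref{eta}.
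\end{proof}

\subsection{The Tanaka formula}
Recall $K_\lambda$ from \eqref{K}.

\begin{prop}[Tanaka formula]\label{tanaka}
Let $\phi\in C_b^\infty$ and $1\le\lambda\le N^{1/4}$, and put $H_n:=\lambda^{-2}K_\lambda(\mu_n,\phi)$. Then $|H_n|\le Cm_n^2/\lambda$, and
\begin{equation}\label{tan}
\E[H_{n+1}-H_n\mid\F_n]=\frac1NK_\lambda(\mu_n,\phi)-\frac{1-v}2\,q_n(\phi)+O\Big(\frac{q_n+m_n^2/N}{\lambda}\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $G(z):=e^{-\lambda|z|}/(2\lambda)$. For a pair $x,x'$ write $c=\frac{x+x'}2$ for the center and $z=x-x'$ for the gap. Then $H_n=\sum_{x,x'}\mu_n\{x\}\mu_n\{x'\}\phi(c)G(z)$, and the bound on $H_n$ is clear.

Let $(S',X')$ be an independent copy of $(S,X)$, and let $Y:=\frac{X+X'}2$. Applying \eqref{step} in each variable and then \eqref{eta} gives $\E[H_{n+1}\mid\F_n]=\sum_{x,x'}\mu_n\{x\}\mu_n\{x'\}J(c,z)$, where
\[
J(c,z):=\mE\Big[\big(1+vSS'\ind_{\{z=0\}}\big)\,\phi(c+Y)\,G\big(z+h(S-S')\big)\Big].
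\]
The gap changes only when $SS'=-1$. In that case $Y=-h^{3/2}$, and each of the two outcomes has probability $\frac{1-\theta^2}4$. With $\nabla^2G(z):=G(z+2h)+G(z-2h)-2G(z)$, we therefore have the exact identity
\begin{equation}\label{J}
J(c,z)=G(z)\,\mE\big[(1+vSS'\ind_{\{z=0\}})\phi(c+Y)\big]+(1-\theta^2)\phi(c-h^{3/2})\cdot\frac{1-v\ind_{\{z=0\}}}4\,\nabla^2G(z).
\end{equation}
Put $\mathrm{Err}:=\lambda^{-1}(h^2+h\ind_{\{z=0\}})$. We evaluate both terms of \eqref{J} up to $O(\mathrm{Err})$.

By \eqref{X} we have $\mE\phi(c+Y)=\phi(c)+O(h^2)$. Also $\mE[SS'\phi(c+Y)]=\theta^2\phi(c)+O(h)=O(h)$. Since $G\le1/\lambda$, the first term of \eqref{J} equals $\phi(c)G(z)+O(\mathrm{Err})$.

For the second term, recall that $z\in2h\mathbb Z$. Hence
\begin{align*}
\nabla^2G(z)&=\big(2\cosh(2\lambda h)-2\big)G(z)=4h^2\lambda^2G(z)+O(\lambda^3h^4)\qquad(z\ne0),\\
\nabla^2G(0)&=\lambda^{-1}\big(e^{-2\lambda h}-1\big)=-2h+O(\lambda h^2).
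\end{align*}
As $\lambda^2h\le1$ and $h^2\lambda^2G(0)=\lambda h^2/2$, in both cases
\[
\frac{1-v\ind_{\{z=0\}}}4\,\nabla^2G(z)=h^2\lambda^2G(z)-\frac{1-v}2\,h\ind_{\{z=0\}}+O(\mathrm{Err}).
\]
The prefactor $(1-\theta^2)\phi(c-h^{3/2})$ equals $\phi(c)+O(h)$. Replacing it by $\phi(c)$ costs $O(\lambda h^3+h^2\ind_{\{z=0\}})$, which is again $O(\mathrm{Err})$. Altogether,
\[
J(c,z)-\phi(c)G(z)=h^2\phi(c)\,\lambda^2G(z)-\frac{1-v}2\,h\,\phi(c)\ind_{\{z=0\}}+O(\mathrm{Err}).
\]
Summing against $\mu_n\{x\}\mu_n\{x'\}$ gives \eqref{tan}.
\end{proof}

\section{Estimates for the martingales}\label{s3}

We use Burkholder's inequality in the following form \cite[Theorem 21.1]{Bur}. For $p\ge2$ and martingale differences $D_j$ with $\E[D_j\mid\F_j]=0$,
\begin{equation}\label{burk}
\Big\|\sum_jD_j\Big\|_p\le C_p\Big\|\sum_j\E[D_j^2\mid\F_j]\Big\|_{p/2}^{1/2}+C_p\Big\|\max_j|D_j|\Big\|_p .
\end{equation}

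\begin{prop}[Moment bounds]\label{mom}
Fix $p\ge4$ and $f\in C_b^\infty$. For all large $N$ and all integers $0\le a<b\le N(T+1)$, with $\ell:=(b-a)/N$,
\[
\|m_b\|_p\le C,\qquad \Big\|\sum_{j=a}^{b-1}q_j\Big\|_{p/2}\le C\ell^{1/4},\qquad \|M_b(f)-M_a(f)\|_p\le C\ell^{1/8}.
\]
\end{prop}

\begin{proof}
For fixed $N$ all variables below are bounded. Put $A_j:=\sum_{a\le i<j}q_i$.

\smallskip
\noindent\textbf{Step 1. A conditional bound.} Apply Proposition \ref{tanaka} with $\phi=1$, so that $H_i\ge0$. Since $v<1$, there is $\lambda_0\ge1$ such that for $\lambda\ge\lambda_0$ the part of the error in \eqref{tan} involving $q_i$ is at most $\frac{1-v}4q_i$. As $K_\lambda(\mu_i,1)\le\lambda m_i^2$, we get
\[
\frac{1-v}4\,q_i\le\E[H_i-H_{i+1}\mid\F_i]+\frac{C\lambda}N\,m_i^2 .
\]
Take $\lambda=\max(\lambda_0,\ell^{-1/4})$. This is at most $N^{1/4}$ for large $N$, because $\ell\ge1/N$. Sum over $j\le i<b$ and condition on $\F_j$. Since $H_j\le Cm_j^2/\lambda$ and $m_i^2$ is a submartingale,
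\begin{equation}\label{cond}
\E[A_b-A_j\mid\F_j]\le C(\lambda^{-1}+\lambda\ell)\,\E[m_b^2\mid\F_j]\le C\ell^{1/4}\,\E[m_b^2\mid\F_j]\qquad(a\le j<b).
\end{equation}

\smallskip
\noindent\textbf{Step 2. Higher moments.} This is the Garsia--Neveu argument \cite{Gar}. Let $r=p/2$. Convexity and summation by parts give
\[
A_b^r\le r\sum_{j=a}^{b-1}A_{j+1}^{r-1}q_j=r\sum_{j=a}^{b-1}\big(A_{j+1}^{r-1}-A_j^{r-1}\big)(A_b-A_j).
\]
The factor $A_{j+1}^{r-1}-A_j^{r-1}$ is nonnegative and $\F_j$-measurable. So \eqref{cond} gives $\E[A_b^r]\le C\ell^{1/4}\E[A_b^{r-1}m_b^2]$, and by H\"older's inequality
\begin{equation}\label{Ab}
\|A_b\|_{p/2}\le C\ell^{1/4}\|m_b\|_p^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 3. Closing the estimate.} Doob's inequality gives $\|\max_{j\le b}m_j\|_p\le2\|m_b\|_p$. Insert this, \eqref{var} and \eqref{Ab} into \eqref{burk}. Since $h^{1/2}\le\ell^{1/4}$,
\begin{equation}\label{Mb}
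\|M_b(f)-M_a(f)\|_p\le C(\ell^{1/8}+h^{1/2})\|m_b\|_p\le C\ell^{1/8}\|m_b\|_p .
\end{equation}
For $f=1$ this implies $\|m_b\|_p\le\|m_a\|_p+C\ell^{1/8}\|m_b\|_p$. Hence there is $\ell_0>0$, independent of $N$, such that $\|m_b\|_p\le2\|m_a\|_p$ whenever $\ell\le\ell_0$. For $N\ge2/\ell_0$, at most $\lceil2(T+1)/\ell_0\rceil$ such steps lead from $0$ to any $b\le N(T+1)$. Thus $\|m_b\|_p\le C$, and the other two bounds follow from \eqref{Ab} and \eqref{Mb}.
\end{proof}

\section{Tightness and identification of limit points}\label{s4}

\subsection{Tightness}

\begin{prop}\label{tight}
The sequence $\{\UN\}_{N\ge1}$ is tight in $C([0,T],\M)$.
\end{prop}

\begin{proof}
It suffices to consider large $N$. Let $f\in C_b^\infty$. By \eqref{gen} and Proposition \ref{mom}, we have $\|\mu_b(f)-\mu_a(f)\|_{16}\le C((b-a)/N)^{1/8}$. Linear interpolation preserves this bound. By Kolmogorov's criterion, the real processes $t\mapsto\UN(t)(f)$ are tight in $C[0,T]$.

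By \eqref{X} we have $\mE e^{\pm X}\le1+C/N$, so $P\cosh\le(1+C/N)\cosh$. Thus $(1+C/N)^{-n}\mu_n(\cosh)$ is a nonnegative supermartingale started from $1$. With probability at least $1-C/L$, the path $\UN|_{[0,T]}$ therefore stays in the set $\{\mu:\mu(\cosh)\le L\}$, which is compact in $\M$.

The topology of $\M$ is induced by the metric $\sum_k2^{-k}\min(1,|\mu(f_k)-\mu'(f_k)|)$, where $f_0=1$ and $(f_k)_{k\ge1}\subset C_c^\infty$ is dense in $C_0(\R)$. The two preceding paragraphs and the Arzel\`a--Ascoli theorem now give the claim.
\end{proof}

\subsection{Identification of the limit points}

If $\sigma=0$, then $\mu_n$ is the law of a sum of $n$ independent copies of $X$. By \eqref{X} and the central limit theorem, the only limit point is then $g_t(x)\,dx$, as required. For the identification we may thus assume $\gamma>0$.

For a finite signed measure $\nu$, let $\|\nu\|_{L^2}^2:=\frac1{2\pi}\int|\widehat\nu(k)|^2dk\in[0,\infty]$. This is finite exactly when $\nu$ has a square-integrable density, and it is then the squared $L^2$ norm of that density.

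\begin{prop}[The martingale problem]\label{mp}
Let $U$ be a limit point of $\UN$ in $C([0,T],\M)$. For every $f\in C_b^\infty$,
\[
\Y_t(f):=U_t(f)-f(0)-\frac12\int_0^tU_s(f'')\,ds
\]
is a continuous square-integrable martingale in the filtration of $U$, and
\[
\langle\Y(f)\rangle_t=\gamma^2\int_0^t\|fU_s\|_{L^2}^2\,ds.
\]
\end{prop}

\begin{proof}
We drop $f$ from the notation for $M$ and $\Y$. Fix $0\le s<t\le T$ and a continuous function $\Phi:C([0,s],\M)\to[0,1]$. Put $a=\lceil Ns\rceil$ and $b=\lfloor Nt\rfloor$. Then $\Phi_N:=\Phi(\UN|_{[0,s]})$ is $\F_a$-measurable.

\smallskip
\noindent\textbf{Step 1. The prelimit.} Fix $\lambda\ge1$, let $N\ge\lambda^4$, and take $\phi=f^2$ in Proposition \ref{tanaka}. Since $\gamma^2\frac{1-v}2=v$, the terms $q_n(f^2)$ cancel when we add $\gamma^2$ times \eqref{tan} to the variance formula in \eqref{var}. As $h^{1/2}\le1/\lambda$, this leaves
\[
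\E\Big[(\Delta M_n)^2-\frac{\gamma^2}NK_\lambda(\mu_n,f^2)+\gamma^2(H_{n+1}-H_n)\ \Big|\ \F_n\Big]=O\Big(\frac{q_n+m_n^2/N}\lambda\Big).
\]
Multiply by $\Phi_N$, sum over $a\le n<b$, and take expectations. The terms $H_n$ telescope, and $|H_n|\le Cm_n^2/\lambda$. By Proposition \ref{mom}, for large $N$,
\begin{equation}\label{pre}
\E[\Phi_N(M_b-M_a)]=0,\qquad
\bigg|\E\bigg[\Phi_N\bigg((M_b-M_a)^2-\frac{\gamma^2}N\sum_{n=a}^{b-1}K_\lambda(\mu_n,f^2)\bigg)\bigg]\bigg|\le\frac C\lambda .
\end{equation}

\smallskip
\noindent\textbf{Step 2. The limit $N\to\infty$.} The random variables in \eqref{pre} are functions of the path $\UN$. By Skorokhod's theorem we may assume that $\UN\to U$ almost surely along the chosen subsequence. Then $M_b-M_a\to\Y_t-\Y_s$ by \eqref{gen}. The Riemann sum converges to the corresponding integral, because $K_\lambda(\cdot,f^2)$ is continuous on $\M$. For fixed $\lambda$, all these variables are bounded in $L^2$, by Proposition \ref{mom} with $p=4$. Their expectations therefore converge. We conclude that $\Y$ is a square-integrable martingale, that $\E[U_r(\R)^2]\le C$ for $r\le T$, and that
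\begin{equation}\label{post}
\bigg|\E\bigg[\Phi(U|_{[0,s]})\bigg((\Y_t-\Y_s)^2-\gamma^2\int_s^tK_\lambda(U_r,f^2)\,dr\bigg)\bigg]\bigg|\le\frac C\lambda .
\end{equation}

\smallskip
\noindent\textbf{Step 3. The limit $\lambda\to\infty$.} Taylor's formula gives $|f(\frac{x+x'}2)^2-f(x)f(x')|\le C|x-x'|^2$, and $z^2\lambda e^{-\lambda|z|}\le C/\lambda$. The Fourier transform of $\frac\lambda2e^{-\lambda|z|}$ is $\lambda^2/(\lambda^2+k^2)$. Hence for every $\mu\in\M$,
\[
K_\lambda(\mu,f^2)=\frac1{2\pi}\int_\R\frac{\lambda^2}{\lambda^2+k^2}\,\big|\widehat{f\mu}(k)\big|^2dk+O\Big(\frac{\mu(\R)^2}\lambda\Big).
\]
The first term on the right increases to $\|f\mu\|_{L^2}^2$ as $\lambda\to\infty$. Monotone convergence in \eqref{post} gives
\[
\E\big[\Phi(U|_{[0,s]})\,(\Y_t-\Y_s)^2\big]=\gamma^2\,\E\bigg[\Phi(U|_{[0,s]})\int_s^t\|fU_r\|_{L^2}^2\,dr\bigg].
\]
In particular the right side is finite. Since $s,t,\Phi$ are arbitrary, this identifies $\langle\Y\rangle$.
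\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be a limit point as in Proposition \ref{mp}. Steps 1 and 2 are the standard passage from the martingale problem to the equation (compare \cite{KS88}). We include them because $U$ is not yet known to have a continuous density.

\smallskip
\noindent\textbf{Step 1. The noise.} Taking $f=1$ in Proposition \ref{mp} shows that $\E\int_0^T\|U_t\|_{L^2}^2dt<\infty$. So, for almost every $t$, the measure $U_t$ almost surely has a density $u_t\in L^2(\R)$. A predictable version is $u_t(x)=\liminf_{j\to\infty}\frac j2\int e^{-j|x-x'|}U_t(dx')$, set to zero where this is infinite.

By polarization, $\langle\Y(f),\Y(f')\rangle_t=\gamma^2\int_0^t\int ff'u_s^2\,dx\,ds$ for any two functions $f,f'\in C_b^\infty$. By this isometry, $\Y$ extends to a continuous orthogonal martingale measure, in the sense of \cite{Wal}, with covariance measure $\gamma^2u^2\,dx\,ds$. Enlarge the probability space by an independent white noise $\xi'$, and set
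\[
\xi(ds,dx):=\frac{\ind_{\{u_s(x)>0\}}}{\gamma u_s(x)}\,\Y(ds,dx)+\ind_{\{u_s(x)=0\}}\,\xi'(ds,dx).
\]
This martingale measure has covariance measure $dx\,ds$. By L\'evy's characterization it is a white noise with respect to the joint filtration. Moreover $\Y(ds,dx)=\gamma u_s(x)\,\xi(ds,dx)$.

\smallskip
\noindent\textbf{Step 2. Uniqueness.} Apply the definition of $\Y$ to the real and imaginary parts of $e^{ikx}$. Variation of constants gives
\begin{equation}\label{four}
\widehat U_t(k)=e^{-k^2t/2}+\gamma\int_0^t\!\!\int_\R e^{-k^2(t-s)/2}e^{ikx}\,u_s(x)\,\xi(ds,dx).
\end{equation}
Let $\U$ be the solution \eqref{mild} driven by this $\xi$. By the stochastic Fubini theorem, which the moment bound in \eqref{mild} justifies, \eqref{four} also holds with $U$ and $u$ replaced by $\U$. The same bound shows that $w(t):=\E\|u_t-\U_t\|_{L^2}^2$ is integrable on $[0,T]$. Subtract the two equations and apply the It\^o isometry and Plancherel's theorem. For almost every $t$,
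\[
w(t)=\frac{\gamma^2}{2\pi}\int_\R\int_0^te^{-k^2(t-s)}w(s)\,ds\,dk=\gamma^2\int_0^t\frac{w(s)}{\sqrt{4\pi(t-s)}}\,ds .
\]
Since $\gamma^2\int_0^\infty e^{-\gamma^4r}(4\pi r)^{-1/2}dr=\frac12$, it follows that
\[
\int_0^Te^{-\gamma^4t}w(t)\,dt\le\frac12\int_0^Te^{-\gamma^4t}w(t)\,dt .
\]
Thus $w=0$ almost everywhere. Both $U$ and $\U$ are continuous in $t>0$ when tested against $C_c(\R)$. So almost surely $U_t=\U_t(x)\,dx$ for all $t\in(0,T]$, and of course $U_0=\delta_0$. Together with Proposition \ref{tight}, this proves convergence in $C([0,T],\M)$.

\smallskip
\noindent\textbf{Step 3. The H\"older topology.} Let $\alpha<-1$, $\tau\ge0$ and $\kappa:=\min(1,-\alpha-1)$. The norm \eqref{norm} is a supremum of pairings with the functions
\[
\psi=(1+x^2)^{-\tau}\varrho^{-\alpha-1}\phi(\varrho^{-1}(x-\cdot)).
\]
They satisfy $|\psi|\le1$ and $|\psi(y)-\psi(y')|\le\varrho^\kappa\min(2,|y-y'|/\varrho)\le2|y-y'|^\kappa$. Weak convergence of finite measures is uniform over any uniformly bounded equicontinuous family of functions \cite{Rao}. It therefore implies convergence in the norm \eqref{norm}. Every element of $\M$ is a weak limit of nonnegative $C_c^\infty$ densities, so $\M$ embeds continuously in $C^{\alpha,\tau}(\R)$. Tightness and convergence in $C([0,T],C^{\alpha,\tau}(\R))$ follow by continuous mapping.
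\end{proof}

\section*{Glossary}

\begin{center}
\begin{tabular}{lll}
\hline
$\U$ & It\^o solution of the SHE & Eq.~\eqref{mild}\\
$\UN$, $\mu_n$ & Quenched density field, and its value at time $n/N$ & Eq.~\eqref{field}\\
$h$, $v$, $m_n$ & $N^{-1/2}$, $4\sigma^2$, and the total mass of $\mu_n$ & Sec.~\ref{s2}\\
$q_n$, $K_\lambda$ & Sum of squared atoms, and its smoothed counterpart & Eqs.~\eqref{q}, \eqref{K}\\
$M_n$, $\Y_t$ & Discrete and limiting martingales & Lem.~\ref{mart}, Prop.~\ref{mp}\\
\hline
\end{tabular}
\end{center}

\end{document}
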